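\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\asl}{\widehat{\mathfrak{sl}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\wPsi}{\widetilde{\Psi}}
\newcommand{\Rc}{\check{R}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
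\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Etingof--Varchenko conjecture on traces of intertwiners for quantum affine $\mathfrak{sl}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Etingof--Varchenko conjecture for $U_q(\asl_2)$. For any number of intertwiners, valued in arbitrary finite-dimensional evaluation modules, the normalized trace over a Verma module equals the Felder--Varchenko elliptic hypergeometric integral multiplied by explicit infinite products. Sun proved the case of one intertwiner valued in the three-dimensional module.

We deduce that all these traces converge and continue meromorphically, and we find the exact domain of convergence in the one-point case. The proof characterizes the trace by three functional equations and does not use free fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
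\tableofcontents

\section{Introduction}

Etingof, Schiffmann and Varchenko \cite{ESV} studied traces of products of intertwiners over Verma modules of quantum affine algebras. These traces are formal series, and they satisfy the $q$-KZB equations. For $\mathfrak{sl}_2$ the same equations are solved by the elliptic hypergeometric integrals of \cite{FTV,FV}, known as Felder--Varchenko functions. The Etingof--Varchenko conjecture (see \cite{EV} and the introduction of \cite{ESV}) says that the two families agree up to normalization. Sun \cite{Sun} proved it for a single intertwiner valued in the three-dimensional module, with parameters in an asymptotic region. In that case the integral is one-dimensional.

Here we prove the conjecture for all numbers of points and all finite-dimensional evaluation modules, and we compute the normalization. We first define the two sides and then state the results.

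\subsection{Trace functions for $U_q(\asl_2)$}

Let $|q|\ne1$. As in \cite{Sun}, we take $q$ transcendental, so that results stated over $\mathbb{Q}(q)$ apply. Put
\[
\eta=q^{-2},\qquad x=q^{-2\lambda},\qquad p=q^{-2\omega},\qquad y=q^{-2\mu},\qquad s=q^{-2\kappa},\qquad \bar x=p/x,\qquad \bar y=s/y,
\]
and $\bx=(\bar x,x)$, $\by=(\bar y,y)$. Our $\kappa$ is the $k$ of \cite{Sun}. For $\beta=\beta_0\alpha_0+\beta_1\alpha_1$ in the root lattice, write $\bx^\beta=\bar x^{\beta_0}x^{\beta_1}$. Let $\Pi=\ZZ_{\ge0}\alpha_0+\ZZ_{\geq0}\alpha_1$.

Let $M_\mu$ be the Verma module of level $\kappa-2$ whose highest weight is $\mu-1$ on $h_1$. Let $M_\mu[\beta]$ be the weight space lying $\beta$ below the top. For generic $\by$ and a vector $v$ of weight $\sh$ in a finite-dimensional module $V$, there is a unique intertwiner $\Phi^v:M_\mu\to M_{\mu-\sh}\widehat\otimes V$ with leading term $v$ \cite[Theorem 9.3.1]{EFK}. Define an operator on $V[0]$ by
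\[
\wPsi(\bx,\by)\,v=\sum_{\beta\in\Pi}\bx^\beta\,\Tr|_{M_\mu[\beta]}\Phi^v .
\]
For $V=L_{2m}(z)$, the function $T^{w_0}$ of \cite{Sun} is $q^{\lambda(\mu-1)}\wPsi$.

Now let $V=L_{\Lambda_1}(z_1)\otimes\cdots\otimes L_{\Lambda_n}(z_n)$, where the $\Lambda_k$ are positive integers with sum $2m$. The space $V[0]$ has the basis $v_I=v_{i_1}\otimes\cdots\otimes v_{i_n}$ with $0\le i_k\le\Lambda_k$ and $\sum i_k=m$. The vector $v_{i_k}$ has weight $\sh_k=2i_k-\Lambda_k$. The \emph{fusion operator} $\sJ(\by)$ is the power series in $\xi_k=z_{k+1}/z_k$ defined by $\Phi^{v_{i_1}}\cdots\Phi^{v_{i_n}}=\Phi^{\sJ(\by)v_I}$. The trace of such a product is therefore $\wPsi\,\sJ(\by)v_I$. The \emph{normalized trace} is
\[
F=\delta_q\;\sJ(\bx)^{-1}\,\wPsi(\bx,\by)\,\sJ(\by),\qquad \delta_q=(x;p)(\bar x;p)(p;p),
\]
where $(u;p)=\prod_{i\ge0}(1-up^i)$. We write $Fv_J=\sum_I F_{IJ}v_I$. The normalization in \cite{ESV,Sun2} has one further factor, which is diagonal in the basis $v_I$ and independent of $z$.

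\subsection{Felder--Varchenko functions}

Let $(u;p,s)=\prod_{i,j\ge0}(1-up^is^j)$, $\theta_p(u)=(u;p)(p/u;p)$ and $\Gamma(u)=(ps/u;p,s)/(u;p,s)$. Put
\[
a_k=q^{\Lambda_k}z_k,\qquad b_k=q^{-\Lambda_k}z_k,\qquad y_{I,k}=y\,q^{\sum_{l>k}\sh_l-\sum_{l<k}\sh_l},
\]
and define $x_{I,k}$ in the same way. We call the indices $k$ \emph{sites}. The \emph{weight function} of $m$ variables $t$ is
\begin{equation}\label{eq:W}
W_I(t;z,\by)=\sum_{T}\ \prod_k\prod_{t\in T_k}\theta_s\Big(\frac{y_{I,k}t}{z_k}\Big)\prod_{k<l}\Bigg[\prod_{t\in T_k,\,t'\in T_l}\frac{\theta_s(\eta t/t')}{\theta_s(t/t')}\prod_{t\in T_k}\theta_s\Big(\frac t{b_l}\Big)\prod_{t'\in T_l}\theta_s\Big(\frac{t'}{a_k}\Big)\Bigg].
\end{equation}
The sum runs over partitions of the variables into sets $T_1,\dots,T_n$ with $|T_k|=i_k$. The \emph{mirror weight function} is $W^\vee_I(t;z,\bx)=W_I(t^{-1};z^{-1},\bx)$, which has nome $p$. Define
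\[
\Omega=\big((p;p)(s;s)\Gamma(\eta)\big)^m\prod_{t\ne t'}\frac{\Gamma(\eta t/t')}{\Gamma(t/t')}\prod_{t,k}\Gamma(t/b_k)\Gamma(a_k/t),
\qquad
\la f,g\ra_{p,s}=\frac1{m!}\oint\Omega\, f g,
\]
where $\oint$ is integration against $\prod dt/(2\pi i t)$. The \emph{Felder--Varchenko function} is
\[
u_{IJ}=\la W_I^\vee(\bx),W_J(\by)\ra_{p,s}.
\]
As in \cite{FV}, the $\Lambda_k$ are first allowed to be complex. The cycle is the unit torus when $|\eta|<1$ and $|a_k|<1<|b_k|$, and the integral is then continued analytically.

By \eqref{eq:gamma} below, $u_{IJ}$ is the $(I,J)$ component of the function \cite[(3.1)]{Sun} at $-\mu$, up to elementary factors. These are $q^{\lambda\mu}(xy)^{-m/2}$, the constant $((p;p)(s;s)\Gamma(\eta))^m/m!$, and a rescaling of the basis vectors by signs and powers of $q$.

\subsection{Statement of the main results}

Let $[\Lambda]_i=[\Lambda][\Lambda-1]\cdots[\Lambda-i+1]$ be the falling $q$-factorial, and let $\chi_I=\sum_{k<l}\Lambda_ki_l$. Define
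\[
\sfc^\Lambda_i(y)=\prod_{r=0}^{i-1}\frac{(q^{\Lambda-2r}y;s)(q^{\Lambda-2r}s/y;s)}{(q^{-2r-2};s)(q^{2\Lambda-2r};s)},\qquad
\sfd^\Lambda_i(x)=\prod_{r=0}^{i-1}\frac{(q^{2r+2}p;p)(q^{2r-2\Lambda}p;p)}{(q^{2r-\Lambda}x;p)(q^{2r-\Lambda}p/x;p)},
\]
\[
\varrho_{kl}(\zeta)=\exp\Bigg(-\sum_{r\ge1}\frac{(q^{r\Lambda_k}-q^{-r\Lambda_k})(q^{r\Lambda_l}-q^{-r\Lambda_l})}{q^{2r}-q^{-2r}}\frac{\zeta^r}{r}\Bigg),\qquad
\cR_{kl}(\zeta)=\prod_{i,j\ge0}\varrho_{kl}(p^is^j\zeta).
\]
The function $\varrho_{kl}$ is a ratio of infinite products with base $q^4$ or $q^{-4}$, so it is meromorphic on $\CC$.

\begin{thm}\label{thm:main}
For all $n$, all $\Lambda_1,\dots,\Lambda_n$ and all $I,J$,
\[
F_{IJ}=q^{\chi_I+\chi_J}\prod_{k}\cR_{kk}(p)\,\frac{[\Lambda_k]_{i_k}\,\sfd^{\Lambda_k}_{i_k}(x_{I,k})}{[\Lambda_k]_{j_k}\,\sfc^{\Lambda_k}_{j_k}(y_{J,k})}\ \prod_{k<l}\cR_{kl}\Big(\frac{sz_l}{z_k}\Big)\cR_{kl}\Big(\frac{pz_k}{z_l}\Big)\cdot u_{IJ}.
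\]
More precisely, for every $z\in(\CC^\times)^n$ the right side is meromorphic on $|p|,|s|<1$ and holomorphic at $\bx=\by=0$, and its Taylor series is $F_{IJ}$.
\end{thm}

Put $\sfr=\max(|q|,|q|^{-1})$. For one point we obtain the exact domain of convergence.

\begin{thm}\label{thm:one}
Let $V=L_{2m}(z)$, let $|s|<1$, and let $\by$ be generic. The largest open set on which the series $\wPsi$ converges absolutely is
\begin{equation}\label{eq:domain}
|x|<\min(1,|q|^{2m}),\qquad |p/x|<\min(1,|q|^{2m}),\qquad |p|<\sfr^{-4m}.
\end{equation}
On this set,
\begin{multline*}
\wPsi=\frac{\big((p;p)(s;s)\Gamma(\eta)\big)^m}{m!\,\delta_q}\prod_{j=1}^m\frac{(q^{4j-2}p;p,s)}{(q^{2-4j}p;p,s)}\,
\frac{(q^{2j}p;p)(q^{-2m-2j}p;p)}{(q^{-2j}x;p)(q^{-2j}\bar x;p)}\,
\frac{(q^{-2j};s)(q^{2m+2j};s)}{(q^{2j}y;s)(q^{2j}\bar y;s)}\\
\times\oint\prod_{t\ne t'}\frac{\Gamma(\eta t/t')}{\Gamma(t/t')}\prod_t\Gamma(q^{2m}t)\Gamma(q^{2m}/t)\,\theta_p(x/t)\,\theta_s(yt).
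\end{multline*}
\end{thm}

\begin{remark}
For $m=1$ this formula becomes \cite[Theorem 5.1]{Sun} after applying \eqref{eq:gamma}. That theorem assumes $|p|\ll|y|\ll|x|\ll|s|\ll1$.
\end{remark}

\begin{thm}\label{thm:conv}
Let $V$ be any tensor product as above, with arbitrary $z\in(\CC^\times)^n$. Let $|s|\ne1$ and let $\by$ be generic. Then $\wPsi$ converges for
\[
|x|,|\bar x|<\sfr^{-2m},\qquad |p|<\sfr^{-6m}\min_{k,l}|z_k/z_l|,
\]
and it continues meromorphically to $|p|<1$.
\end{thm}

Up to sign twists, every irreducible finite-dimensional module is such a tensor product \cite{CP}. We do not claim that the region in Theorem \ref{thm:conv} is the largest possible. Algebras of higher rank and the $q$-KZB heat equation of \cite{FV} are not treated here.

\subsection{Relation to earlier work}

The closest result is \cite{Sun}, which was applied to affine Macdonald polynomials in \cite{RSV}. We know of no extension of it to other modules or to several points. The trigonometric limit $p=s=0$ was studied in \cite{EV,SV}. Free field expressions for related traces appear in \cite{Kon}; as noted in \cite{Sun}, their convergence had not been analyzed.

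The weight functions, their behavior under exchange and fusion, and the hypergeometric pairing come from \cite{TV,FTV}. The weights $Q_I$ below are those of the elliptic Shapovalov form of \cite{TV,FV}. Integer highest weights were studied in \cite{MV}. Proposition \ref{prop:J} is in substance a combination of \cite{FR} and \cite{TV}. We prove the forms of these facts that we use, because we need their exact normalizations.

Our three functional equations are modelled on Smirnov's form factor axioms \cite{Smi} and on the reduced $q$-KZ system of \cite{BJMST}. The new steps are to prove that they determine the trace, and to build a solution from $u$.

\subsection{Outline of method and organization}

In Section \ref{sec:trace} we take all $\Lambda_k=1$ and characterize the trace by exchange, cyclicity and reduction relations. Section \ref{sec:fv} collects properties of the integrals, and Section \ref{sec:J} expresses $\sJ$ as an integral. In Section \ref{sec:main} we check the three relations for an explicit integral, and then reach general $\Lambda_k$ by fusion. Section \ref{sec:conv} treats convergence. Appendix \ref{sec:app} gives the analytic continuation of all the integrals.

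\section{The trace function and its characterization}\label{sec:trace}

In this section we fix conventions, describe the fusion operator, and prove the uniqueness statement on which the argument rests.

\subsection{Evaluation modules and the $R$-matrix}

We use the coproduct of \cite{Sun,Lus}:
\[
\Delta(e_i)=e_i\otimes1+q^{h_i}\otimes e_i,\qquad \Delta(f_i)=f_i\otimes q^{-h_i}+1\otimes f_i.
\]
The module $L_\Lambda(z)$ has basis $v_0,\dots,v_\Lambda$, with
\[
h_1v_i=-h_0v_i=(2i-\Lambda)v_i,\quad e_1v_i=[\Lambda-i]v_{i+1},\quad f_1v_i=[i]v_{i-1},\quad e_0=zf_1,\quad f_0=z^{-1}e_1.
\]
The vector $\phi=v_{10}-qv_{01}$ spans a trivial submodule of $L_1(z)\otimes L_1(\eta z)$. There is also an embedding
\[
\iota:L_\Lambda(z)\to L_1(q^{1-\Lambda}z)\otimes L_1(q^{3-\Lambda}z)\otimes\cdots\otimes L_1(q^{\Lambda-1}z),\qquad \iota(v_0)=v_0^{\otimes\Lambda}.
\]
Applying $e_1^i$ gives
\begin{equation}\label{eq:iota}
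[\Lambda]_i\,\iota(v_i)=q^{i(i-1)/2}[i]!\sum_{S\in\{0,1\}^\Lambda,\ |S|=i}q^{-\chi_S}v_S .
\end{equation}

Let $\Rc(\zeta):L_{\Lambda_2}(z_2)\otimes L_{\Lambda_1}(z_1)\to L_{\Lambda_1}(z_1)\otimes L_{\Lambda_2}(z_2)$ be the intertwiner fixing $v_{00}$, where $\zeta=z_2/z_1$. We also write $\Rc$ for products of these maps. For $\Lambda_1=\Lambda_2=1$ it fixes $v_{11}$, and
\begin{equation}\label{eq:R}
\Rc v_{10}=\frac{(1-q^2)\zeta v_{10}+q(1-\zeta)v_{01}}{1-q^2\zeta},\qquad
\Rc v_{01}=\frac{q(1-\zeta)v_{10}+(1-q^2)v_{01}}{1-q^2\zeta}.
\end{equation}

Let $\Theta=\sum_\beta\Theta_\beta$ be the quasi-$R$-matrix \cite[Theorem 4.1.2]{Lus}. Thus $\Theta_\beta\in U^-_\beta\otimes U^+_\beta$, $\Theta_0=1$ and $\Theta_{\alpha_i}=-(q-q^{-1})f_i\otimes e_i$. With $\sigma$ the flip, the braiding is
\begin{equation}\label{eq:braid}
\Theta\,q^{-h_1\otimes h_1/2}\sigma=q^{-\Lambda_1\Lambda_2/2}\varrho_{12}(\zeta)\,\Rc(\zeta).
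\end{equation}
Indeed, the left side is an intertwiner, so \eqref{eq:braid} holds with some series $\varrho=1+O(\zeta)$. Let $\Lambda_1=\Lambda_2=1$. The braiding sends $\phi\otimes v_1$ to $v_1\otimes\phi$, and the coefficient of $v_{110}$ gives
\begin{equation}\label{eq:rho}
\varrho(\zeta)\varrho(\eta\zeta)=\frac{1-\zeta}{1-\eta\zeta}.
\end{equation}
This determines $\varrho$ and gives the stated formula. The general case follows by applying $\iota$ to both factors.

\subsection{The fusion operator}

Identify each Verma module with $U^-$. For $v$ of weight $\sh$ we have $\Phi^v(1)=\sum_\beta\sJ_\beta(1\otimes v)$, with $\sJ_\beta\in U^-_\beta\otimes U^+_\beta$ and $\sJ_0=1$. The ABRR equation (\cite{ABRR}; see \cite[Section 4]{Sun2} for this coproduct) reads
\begin{equation}\label{eq:abrr}
\sJ_\beta=\sum_{\beta'+\beta''=\beta}q^{(\beta',\beta')}(\by')^{\beta'}\,\Theta_{\beta''}\sJ_{\beta'},\qquad \by'=(q^{-2\sh}\bar y,\,q^{2\sh}y).
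\end{equation}
So $\sJ_\beta$ is rational in $\by$, and it equals $\Theta_\beta$ at $\by=0$. Each $\bx$-coefficient of $\wPsi$ involves finitely many $\sJ_\beta$. It is therefore rational in $\by$, regular at $\by=0$, and a Laurent polynomial in $z$ of total degree $0$.

Write $i_{>k}=\sum_{l>k}i_l$, and similarly for other indices. If a term $z^dv_I$ occurs in the image of $v_J$ under some operator, we call
\[
\beta^{(k)}=d_{>k}(\alpha_0+\alpha_1)+(i_{>k}-j_{>k})\alpha_1
\]
its \emph{$k$-th gain}. We order the root lattice lexicographically by $(\beta_0,\beta_1)$. All gains of $\sJ^{\pm1}$ lie in $\Pi$.

For $1\le k<n$, write $V=V_{\le k}\otimes V_{>k}$. The operator $\sJ$ is obtained by applying the fusion operators of the two factors and then $\sum_\beta\sJ_\beta$. Hence \eqref{eq:abrr} gives
\begin{equation}\label{eq:abrr2}
\sJ v_J=\Theta D_k\,\sJ v_J .
\end{equation}
Here $\Theta$ acts on $V_{\le k}\otimes V_{>k}$, and $D_k$ multiplies a term with $k$-th gain $\beta$ by $q^{(\beta,\beta)}(\by')^\beta$, where $\sh$ is the weight of $v_J$ in $V_{>k}$. If the term has weight $\hat\sh$ in $V_{>k}$, this factor equals $s^{d_{>k}}y^{i_{>k}-j_{>k}}q^{(\hat\sh^2-\sh^2)/2}$.

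Put
\[
\varphi_s=\prod_{k<l}\prod_{j\ge0}\varrho_{kl}(s^jz_l/z_k),\qquad \sJ^0(\by)=\sJ(\by)/\varphi_s .
\]
Let $\sigma_k$ move $V_{>k}$ in front of $V_{\le k}$. The total weight is zero, so \eqref{eq:braid} turns \eqref{eq:abrr2} into the $q$-KZ equations for $Y=\sJ^0v_J$:
\begin{equation}\label{eq:qkz}
Y(z)=\varkappa_k\,\Rc\,\sigma_k\,y^{i_{>k}}\,Y(z_1,\dots,z_k,sz_{k+1},\dots,sz_n),\qquad 1\le k<n.
\end{equation}
The scalars $\varkappa_k$ do not depend on $z$, and $y^{i_{>k}}$ is a diagonal operator.

The same description shows that at $\by=0$,
\begin{equation}\label{eq:J0}
\sJ^0(0)=\Rc\circ(\text{reversal of the tensor factors})\circ(\text{a constant invertible diagonal matrix}).
\end{equation}

\begin{lemma}\label{lem:qkz}
Let $\by$ be generic. Let $Y$ be a $V[0]$-valued power series in $\xi_1,\dots,\xi_{n-1}$ that satisfies \eqref{eq:qkz} for some scalars $\varkappa_k$. Suppose that its constant term is $Cv_J$, with $C\ne0$, plus a combination of vectors $v_I$ with $I\ne J$ and $i_{>k}\ge j_{>k}$ for all $k$. Then $Y=C\sJ^0v_J$.
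\end{lemma}

\begin{proof}
Equation \eqref{eq:qkz} has the form $Y=\varkappa'_k\Theta^0D_kY$. Here $\Theta^0$ is $\Theta$ divided by a product of the $\varrho$'s, so $\Theta^0-1$ strictly increases the sum of the gains. This sum is positive for every term of $Y$ other than $Cv_J$. Comparing coefficients of $v_J$ gives $\varkappa_k'=1$.

If $Y-C\sJ^0v_J$ were nonzero, a term with the least sum of gains would be fixed by every $D_k$. For generic $\by$ all its gains would then vanish. But the coefficient of $z^0v_J$ is zero.
\end{proof}

\subsection{Three functional equations}

Let all $\Lambda_k=1$, so that $n=2m$. Let $\mathcal A_n$ be the space of power series in $\bx,\by$ whose coefficients are $\operatorname{End}V[0]$-valued Laurent polynomials in $z$ of total degree $0$. Put $z^\sigma=(z_n/p,z_1,\dots,z_{n-1})$, $J^\sigma=(j_n,j_1,\dots,j_{n-1})$ and $\sigma=\sigma_{n-1}$. Consider the following conditions on a sequence $G_n\in\mathcal A_n$ with $G_0=1$.

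\begin{itemize}
\item[(E)] \emph{Exchange.} $G_n(z)\,\Rc=\Rc\,G_n(\dots,z_{k+1},z_k,\dots)$, where $\Rc$ acts in the factors $k,k+1$.
\item[(C)] \emph{Cyclicity.} With $p,s,x$ fixed and $\sh_n=2j_n-\Lambda_n$, the series $H=G_n\sJ(\by)$ satisfies, coefficient by coefficient,
\[
H(z^\sigma;q^{2\sh_n}y)\,v_{J^\sigma}=\sigma\,x^{i_n-j_n}H(z;y)\,v_J .
\]
\item[(R)] \emph{Reduction.} At $z_2=\eta z_1$ we have $G_n(\phi\otimes v)=\phi\otimes G_{n-2}(z_3,\dots,z_n)v$.
\end{itemize}

\begin{prop}\label{prop:unique}
The sequence $G_n=\delta_q\wPsi$ is the unique solution of (E), (C) and (R).
\end{prop}

\begin{proof}
The operator $\wPsi$ commutes with module maps, and it equals $1/\delta_q$ on the trivial module. This gives (E) and (R). Now consider a term of $\Tr(\Phi^{v_{j_1}}\cdots\Phi^{v_{j_n}})$. If the last factor gains $\beta'$, then $\Phi^{v_{j_n}}$ maps $M_\mu[\beta]$ to $M_{\mu-\sh_n}[\beta+\beta']$. Moving this operator to the front multiplies the term by $\bx^{\beta'}=p^{d_n}x^{i_n-j_n}$. This is (C).

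For uniqueness, use induction on $n$, and let $G$ be the difference of two solutions. It satisfies (E) and (C), and it kills $\phi\otimes v$ at $z_2=\eta z_1$. Suppose that $G\ne0$. Among its nonzero coefficients choose $g(z)\bx^\beta\by^\gamma$, first with $\gamma$ least and then with $\beta$ least.

The coefficient of $\bx^\beta\by^\gamma$ in $H=G\sJ$ is $g\,\sJ(0)$, and the coefficient of $\bx^{\beta'}\by^\gamma$ vanishes for $\beta'<\beta$. Applying (C) $n-k$ times sends a term of $g\,\sJ(0)$ with $k$-th gain $\beta^{(k)}$ to a nonzero term in the coefficient of $\bx^{\beta+\beta^{(k)}}\by^\gamma$. So all gains of $g\,\sJ(0)$ are nonnegative. The same then holds for $g$.

In particular, $g$ has degree at most $0$ in $z_1$. By \eqref{eq:R}, $\Rc(\zeta)$ has invertible limits at $\zeta=0$ and $\zeta=\infty$. So (E) shows that $g$ stays bounded as any one $z_k$ tends to $\infty$. Since $g$ has total degree $0$, it is constant.

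Nonnegativity of the gains now shows that $v_{0\cdots01\cdots1}$ is an eigenvector of $g$. By (E), $g$ commutes with the operators $\Rc(0)$. Since $\Rc(0)v_{01}=qv_{10}+(1-q^2)v_{01}$, these operators generate $V[0]$ from that eigenvector. So $g$ is a scalar. It kills $\phi\otimes v$, so $g=0$, a contradiction.
\end{proof}

\section{The Felder--Varchenko function}\label{sec:fv}

In this section we locate the poles of the pairing and prove the identities that we need for weight functions. We use $\theta_p(pu)=\theta_p(1/u)=-u^{-1}\theta_p(u)$ and
\begin{equation}\label{eq:gamma}
\Gamma(pu)=\theta_s(u)\Gamma(u),\quad \Gamma(su)=\theta_p(u)\Gamma(u),\quad \Gamma(u)\Gamma(ps/u)=1=\Gamma(u)\Gamma(1/u)\theta_s(u)\theta_p(1/u).
\end{equation}
In each variable $t$, the weight functions satisfy
\begin{equation}\label{eq:quasi}
W_I(\dots,st,\dots)=y^{-1}\prod_k\Big(-\frac{z_k}t\Big)W_I,\qquad W^\vee_I(\dots,t/p,\dots)=x^{-1}\prod_k\Big(-\frac t{z_k}\Big)W^\vee_I .
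\end{equation}
They are symmetric in the $t$'s, so their apparent poles cancel and they are holomorphic on $(\CC^\times)^m$.

\subsection{Poles of the pairing}

Let $f$ be symmetric and holomorphic on $(\CC^\times)^m$. All terms of \eqref{eq:W} contribute equally to $\la f,W_J\ra$, so we may fix one partition $T$. Let $\Omega^{(k)}$ be $\Omega$ for the single site $k$ and the variables $T_k$. By \eqref{eq:gamma},
\begin{equation}\label{eq:desym}
\la f,W_J\ra_{p,s}=\oint f\,\prod_k\frac{\Omega^{(k)}}{j_k!}\prod_{t\in T_k}\theta_s\Big(\frac{y_{J,k}t}{z_k}\Big)\prod_{k<l}X_{kl},
\end{equation}
where
\[
X_{kl}=\prod_{t\in T_k,\,t'\in T_l}\theta_p\Big(\frac{t'}t\Big)\Gamma\Big(\frac{\eta t'}t\Big)\Gamma\Big(\frac{p\eta t}{t'}\Big)
\prod_{t\in T_k}\Gamma\Big(\frac{a_l}t\Big)\Gamma\Big(\frac{pt}{b_l}\Big)
\prod_{t'\in T_l}\Big(-\frac{t'}{a_k}\Big)\Gamma\Big(\frac{t'}{b_k}\Big)\Gamma\Big(\frac{pa_k}{t'}\Big).
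\]
Lemma \ref{lem:cont} continues \eqref{eq:desym} to all parameters with $|p|,|s|<1$. Its poles can occur only where one of the monomials
\begin{equation}\label{eq:cycles}
\eta^dp^es^{e'}\quad(1\le d\le m),\qquad\qquad \eta^dp^es^{e'}a_l/b_k\quad(0\le d<m)
\end{equation}
equals $1$, with $e,e'\ge0$. In $X_{kl}$, every gamma function whose argument has the earlier site in the numerator carries a factor $p$. So in the second family,
\begin{equation}\label{eq:mono}
e=0\quad\text{implies}\quad k\le l\ \text{ and }\ d<j_k+\dots+j_l .
\end{equation}
Since $j_k\le\Lambda_k$, it follows that \eqref{eq:desym} is regular at our integer weights for generic $z,p,s$, and also at $p=0$.

Inverting $t$ and $z$ and exchanging $p$ with $s$ gives a mirror formula for $\la W^\vee_I,g\ra$, with $g$ any symmetric holomorphic function. For that formula, $e'=0$ implies $k\ge l$.

\begin{lemma}\label{lem:pair}
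\begin{itemize}
\item[(a)] For generic $z$, the pairing is a well-defined bilinear form on the spans of the $W_I^\vee$ and of the $W_J$, taken over all orderings of the sites. Either formula computes it.
\item[(b)] For every $z\in(\CC^\times)^n$, the function $u_{IJ}$ is meromorphic on $|p|,|s|<1$, with poles only at monomials \eqref{eq:cycles} having $e+e'\ge1$. Its Taylor coefficients at $\bx=\by=0$ are Laurent polynomials in $z$ of total degree $0$.
\end{itemize}
\end{lemma}

\begin{proof}
For complex $\Lambda_k$, the two formulas for $\la W^\vee_I,W_J\ra$ continue the same torus integral. Both are regular at the integer weights, so they agree there. One is linear in the first argument and the other is linear in the second. This proves (a).

For (b), regard the $\Lambda_k$ as independent variables. Each component of the polar divisor of $u_{IJ}$ must be allowed by both formulas. So $e=e'=0$ in the second family forces $k=l$ and $d<j_k$, and such a component misses the integer weights. The Taylor coefficients are thus regular on $(\CC^\times)^n$. They are rational by Lemma \ref{lem:cont}, and they are invariant under scaling $z$.
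\end{proof}

\subsection{Exchange and fusion of weight functions}

In this subsection the number of variables is arbitrary. Let $\rev$ denote reversal of the sites. Define a $V$-valued trigonometric weight function
\[
w(t;z)=\sum_I\nu_I\,W^\vee_{I^\rev}(t;z^\rev,0)\,v_I,\qquad \nu_I=q^{-\chi_I}\prod_k q^{-i_k(i_k-1)}[\Lambda_k]_{i_k}.
\]
Explicitly, the coefficient of $\nu_Iv_I$ is
\begin{equation}\label{eq:w}
\sum_T\prod_{k<l}\Bigg[\prod_{t\in T_k,\,t'\in T_l}\frac{1-\eta t/t'}{1-t/t'}\prod_{t\in T_k}\Big(1-\frac{b_l}t\Big)\prod_{t'\in T_l}\Big(1-\frac{a_k}{t'}\Big)\Bigg].
\end{equation}
Define also
\[
Q_I=q^{2\chi_I}\prod_k\prod_{r=0}^{i_k-1}\frac{\theta_p(q^{-2r-2})\,\theta_p(q^{2\Lambda_k-2r})}{\theta_p(q^{\Lambda_k-2r}x_{I,k})\,\theta_p(q^{2r-\Lambda_k}x_{I,k})},\qquad
\cK(t',t)=\sum_IW_I(t';z,\bx)\,Q_I\,W^\vee_I(t;z,\bx).
\]

\begin{lemma}\label{lem:exch}
Let all $\Lambda_k=1$.
\begin{itemize}
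\item[(a)] For generic parameters, the span of the $W_I$ does not depend on the order of the sites. If $i_k=i_{k+1}$, then $W_I$ is symmetric in $z_k,z_{k+1}$.
\item[(b)] The kernel $\cK$ is symmetric in $z_1,\dots,z_n$.
\item[(c)] We have $\Rc\,w(\dots,z_{k+1},z_k,\dots)=w(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Group the terms of \eqref{eq:W} according to $T_k\cup T_{k+1}$ and the other sets $T_l$. Each group is a two-site weight function times a factor that is symmetric in $z_k,z_{k+1}$ and depends on $i_k,i_{k+1}$ only through their sum. So we may assume $n=2$. Write $\theta=\theta_p$. The case of no variables is trivial.

For one variable,
\begin{align*}
W_{10}&=\theta(xt/a_1)\theta(t/b_2),& W_{01}&=\theta(t/a_1)\theta(xt/b_2),\\
W^\vee_{10}&=\theta(xb_1/t)\theta(a_2/t),& W^\vee_{01}&=\theta(b_1/t)\theta(xa_2/t).
\end{align*}
Each row is a basis of a two-dimensional space of theta functions, and by \eqref{eq:quasi} this space does not depend on the order. This gives (a). It also shows that $\cK$ is determined by its values on $\{a_1,b_2\}^2$. For either order of the sites, one term survives at each of these points. Both orders give the following values of $\cK/(\theta(\eta)\theta(q^2))$:
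\begin{align*}
(a_1,a_1)\text{ and }(b_2,b_2):&\quad \theta(a_1/b_2)\theta(z_2/z_1)=q^2\theta(b_2/a_1)\theta(z_1/z_2),\\
(a_1,b_2):&\quad \theta(a_1/b_2)\theta(q^2)\theta(xz_1/z_2)/\theta(\eta x),\\
(b_2,a_1):&\quad q^2\theta(b_2/a_1)\theta(\eta)\theta(xz_2/z_1)/\theta(q^2x).
\end{align*}
This gives (b). For (c), note that $w=(f_1-t^{-1}e_0)v_{11}$.

For two variables, $W_{11}$ lies in the symmetric square of a two-dimensional space. It is therefore determined by its values at $(a_1,b_1)$, $(a_2,b_2)$ and $(a_1,a_2)$. These are $0$, $0$ and $q^2\theta(\eta z_1/z_2)\theta(\eta z_2/z_1)\theta(x)\theta(q^2x)$. So $W_{11}$ is symmetric in $z_1,z_2$, and all three claims follow.
\end{proof}

Now let the $\Lambda_k$ be arbitrary. Replace each site by the block of $\Lambda_k$ sites of weight $1$ given by $\iota$, and let $z'$ be the resulting sequence. Consecutive sites in a block satisfy $a'_j=b'_{j+1}$. We call these common values the \emph{internal points} $c$. For a $0$--$1$ sequence $I'$, let $I$ be its sequence of block sums. Put $\sfn^s_I=\prod_k\prod_{j=1}^{i_k}\theta_s(\eta^j)/\theta_s(\eta)$.

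\begin{lemma}\label{lem:fus}
With products taken over all variables $t$ and internal points $c$:
\begin{itemize}
\item[(a)] $W_{I'}(z')=\sfn^s_I\,W_I(z)\prod\theta_s(t/c)$;
\item[(b)] $w(z')=\iota(w(z))\prod(1-c/t)$;
\item[(c)] $\sfn^p_I\sum_{I'\mapsto I}Q_{I'}W^\vee_{I'}(z')=Q_IW_I^\vee(z)\prod\theta_p(c/t)$;
\item[(d)] if the $z_k$ are generic, then for any symmetric holomorphic $f$ the pairing $\la f,W_{I'}\ra_{p,s}$ is regular at $z'$, and there $\la f\prod\theta_p(c/t),W_{I'}\ra_{p,s}=\sfn^s_I\la f,W_I\ra_{p,s}$.
\end{itemize}
\end{lemma}

\begin{proof}
In each term of $W_{I'}$, every variable receives the factor $\theta_s(t/c)$ exactly once for each $c$. Removing these factors leaves $W_I$, with one change. For $i=i_k$ and $u=y_{I,k}/z_k$, the product $\prod_{t\in T_k}\theta_s(ut)$ is replaced by
\begin{equation}\label{eq:sym}
\sum_{\text{orderings}}\ \prod_{r<r'}\frac{\theta_s(\eta t_r/t_{r'})}{\theta_s(t_r/t_{r'})}\prod_{r=1}^i\theta_s(\eta^{2r-i-1}ut_r).
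\end{equation}
This sum is holomorphic and has the quasi-periodicity of $\prod_r\theta_s(ut_r)$, so it is a constant multiple of that product. At $t_r=\eta^{-r}t$ only one ordering contributes, and the constant is $\prod_{j\le i}\theta_s(\eta^j)/\theta_s(\eta)$. This proves (a). The same computation at nome $0$ gives the constant $q^{-i(i-1)/2}[i]!$, and (b) follows from \eqref{eq:iota}.

For (c) it suffices to treat one block, with weight $\Lambda$, center $z$ and $i$ variables. Write $\theta=\theta_p$. By (a), $\cK$ is a fixed function of $t'$ times $\sum_SQ_SW^\vee_S(t)$. By Lemma \ref{lem:exch}(b) we may reverse the block, and then (a) applies to the mirror functions. Hence
\[
\sum_SQ_SW^\vee_S=g^\Lambda_i(x)\prod_t\theta(xz/t)\prod_{t,c}\theta(c/t)
\]
for some scalar $g^\Lambda_i(x)$. Set $t_1=q^{-\Lambda}z$. Only terms that assign $t_1$ to the first site survive, and what remains is the same sum for the other $\Lambda-1$ sites, with $x$ replaced by $x/q$. Comparing the two sides gives
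\[
g^\Lambda_i(x)=\frac{\theta(\eta)\theta(q^{2\Lambda})}{\theta(q^\Lambda x)\theta(q^{2i-2-\Lambda}x)}\,g^{\Lambda-1}_{i-1}(x/q),\qquad g^\Lambda_0=1 .
\]
Iterating proves (c).

For (d), two sites $k\le l$ in one block have $a'_l/b'_k=q^{2(l-k)+2}$, while \eqref{eq:mono} gives $d\le l-k$. So the pairing is regular. In the integrand \eqref{eq:desym}, all factors involving internal points cancel by \eqref{eq:gamma}, and we remove them using rule (i) of Lemma \ref{lem:cont}. What remains is $\Omega f$ times one term of $W_I$, modified by one ordering from \eqref{eq:sym} in each block. For complex $\Lambda_k$, on the torus, symmetrizing gives $\sfn^s_I\la f,W_I\ra$. The identity follows by continuation.
\end{proof}

By part (b), Lemma \ref{lem:exch}(c) holds for all $\Lambda_k$.

\subsection{Cyclicity of the pairing}

From now on $\sum\Lambda_k=2m$, and there are $m$ variables.

\begin{lemma}\label{lem:cyc}
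Let $f$ and $g$ be symmetric and holomorphic, with the quasi-periodicity \eqref{eq:quasi} of $W^\vee$ and of $W$ respectively. Then
\begin{align}
\nu_{J^\sigma}^{-1}\Big\la f\prod_t\Big(-\frac{z_n}{pt}\Big),\,W_{J^\sigma}(z^\sigma,q^{2\sh_n}y)\Big\ra_{p,s}&=x^{-j_n}\,\nu_J^{-1}\la f,W_J(z,y)\ra_{p,s},\label{eq:cyc1}\\
\Big\la w(z_n/s,z_1,\dots,z_{n-1}),\,g\prod_t\Big(-\frac{z_n}t\Big)\Big\ra_{0,s}&=\sigma\,y^{i_n}\la w(z),g\ra_{0,s}.\label{eq:cyc2}
\end{align}
On the left, $\Omega$ is formed from the rotated sites.
\end{lemma}

\begin{proof}
The total weight is zero, so each site has the same parameter $y_{J,k}$ on both sides of \eqref{eq:cyc1}. In the left integral, written as \eqref{eq:desym}, replace $t$ by $t/p$ for the variables attached to the moved site. This is allowed by rule (ii) of Lemma \ref{lem:cont}. All the gamma and theta factors in \eqref{eq:desym} then become those of the right integral.

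The monomials in the $X_{kl}$ change by the factor
\[
\prod_{t\notin T_n}(-pt/a_n)\prod_{t\in T_n}\prod_{k<n}(-a_k/t).
\]
By \eqref{eq:quasi}, the first argument becomes $f$ times
\[
\prod_{t\notin T_n}(-z_n/pt)\prod_{t\in T_n}x^{-1}\prod_{k<n}(-t/z_k).
\]
The product of these two factors is $x^{-j_n}q^{2mj_n-m\Lambda_n}=x^{-j_n}\nu_{J^\sigma}/\nu_J$. This proves \eqref{eq:cyc1}.

Now apply \eqref{eq:cyc1} after inverting $t$, replacing $z$ by $(z^\rev)^{-1}$, and exchanging $(p,\bx)$ with $(s,\by)$. At $\bx=0$ it reads
\[
\Big\la w(z_2,\dots,z_n,sz_1),\,g\prod_t\Big(-\frac t{sz_1}\Big)\Big\ra_{0,s}=\sigma^{-1}y^{-i_1}\la w(z),g\ra_{0,s}.
\]
This is \eqref{eq:cyc2} after renaming the points.
\end{proof}

Dividing $z_n$ by the nome also has a simple effect on the weight functions themselves. With $z^\flat=(z_1,\dots,z_{n-1},z_n/p)$ and $\epsilon_I=q^{\Lambda_n(m-i_n)}x_{I,n}^{i_n}$,
\begin{equation}\label{eq:flat}
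W_I(z^\flat,\bx)=\epsilon_I^{-1}\,W_I(z,\bx)\prod_t\Big(-\frac{z_n}t\Big),\qquad
W^\vee_I(z^\flat,\bx)=\epsilon_I\,W^\vee_I(z,\bx)\prod_t\Big(-\frac{z_n}{pt}\Big).
\end{equation}
Analogous formulas hold for every site, with other constants in place of $\epsilon_I$.

\section{Integral formula for the fusion operator}\label{sec:J}

In this section we identify the pairing at $p=0$. We use the $q$-Selberg integral of Tarasov and Varchenko \cite[(5.13) and Appendix D]{TV}. For $|\eta|,|q^\Lambda|,|s|<1$ and $i$ variables on the unit torus, it states that
\begin{equation}\label{eq:selberg}
\frac1{i!}\,\frac{(s;s)^i}{(\eta;s)^i}\oint\prod_{t\ne t'}\frac{(t/t';s)}{(\eta t/t';s)}\prod_t\frac{\theta_s(yt)}{(q^\Lambda t;s)(q^\Lambda/t;s)}=\sfc^\Lambda_i(y).
\end{equation}

\begin{prop}\label{prop:J}
We have $\la w,W_J\ra_{0,s}=C_J(\by)\,\sJ^0(\by)v_J$, where
\[
C_J(\by)=\nu_J\prod_{k<l}\eta^{j_kj_l}\prod_k\sfc^{\Lambda_k}_{j_k}(y_{J,k})=q^{-m(m-1)-\chi_J}\prod_k[\Lambda_k]_{j_k}\,\sfc^{\Lambda_k}_{j_k}(y_{J,k}).
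\]
\end{prop}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:qkz} for $Y=\la w,W_J\ra_{0,s}$. Let $z^\flat=(z_1,\dots,z_k,z_{k+1}/s,\dots,z_n/s)$. By \eqref{eq:flat}, $W_J(z^\flat)$ is a constant times $W_J(z)\prod_t\prod_{l>k}(-z_l/t)$. Applying \eqref{eq:cyc2} $n-k$ times gives
\[
\la w(z_{k+1}/s,\dots,z_n/s,z_1,\dots,z_k),W_J(z^\flat)\ra_{0,s}=\varkappa_k\,\sigma_k\,y^{i_{>k}}Y(z).
\]
By Lemmas \ref{lem:exch}(c) and \ref{lem:pair}(a), $\Rc$ maps the left side to $Y(z^\flat)$. This is \eqref{eq:qkz}.

Next, rescale the variables in $T_k$ by $z_k$ in \eqref{eq:desym}. At $p=0$ we have $\Gamma(u)=1/(u;s)$ and $\Gamma(pu)=(s/u;s)$. So every factor of $X_{kl}$ other than $-t'/a_k$ is holomorphic in $\xi$ and equals $1$ at $\xi=0$.

We combine the factors $-t'/a_k$ with $w$. Take a term of \eqref{eq:w} that assigns a variable $t\in T_l$ to the site $k$. That variable contributes $O(z_l/z_k)$ if $k<l$, and $O(1)$ if $k\ge l$. Hence $Y$ is holomorphic at $\xi=0$, and its value there involves only the $v_I$ with $i_{>k}\ge j_{>k}$ for all $k$.

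For $I=J$, only the term that keeps each variable at its own site survives. It tends to $\nu_J\prod_{k<l}\eta^{j_kj_l}$. The integral then factors into the continuations of the integrals \eqref{eq:selberg}, and the result is $C_J$.
\end{proof}

\section{Contour integral formula for the trace}\label{sec:main}

In this section we prove Theorem \ref{thm:main}, after restating it in a form suited to Proposition \ref{prop:unique}.

\subsection{Reformulation}

Define a scalar and a $V[0]$-valued theta function by
\[
\cN=\prod_{k,l}\cR_{kl}(pz_l/z_k),\qquad
\cE(t)=\la w,\cK(\cdot,t)\ra_{0,p}=\sum_I\la w,W_I(\bx)\ra_{0,p}\,Q_I\,W_I^\vee(t).
\]

\begin{prop}\label{prop:main}
For all $\Lambda_1,\dots,\Lambda_n$ and all $J$,
\begin{equation}\label{eq:key}
\delta_q\wPsi\,\la w,W_J\ra_{0,s}=\cN\,\la\cE,W_J\ra_{p,s}.
\end{equation}
\end{prop}

Until Subsection \ref{sec:finish}, let all $\Lambda_k=1$, and write $\cR=\cR_{kl}$. By Proposition \ref{prop:J}, the vectors $\la w,W_J\ra_{0,s}$ form a basis of $V[0]$. So we may define $G_n$ by
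\begin{equation}\label{eq:G}
G_n\la w,g\ra_{0,s}=\cN\la\cE,g\ra_{p,s}\qquad\text{for all $g$ in the span of the $W_J(\by)$}.
\end{equation}
We show that $G_n$ lies in $\mathcal A_n$ and satisfies (E), (C) and (R).

\subsection{Exchange and regularity}

The scalar $\cN$, the kernel $\cK$ and the span of the $W_J$ are symmetric in $z$. So (E) follows from Lemmas \ref{lem:exch}(c) and \ref{lem:pair}(a).

Now write both $\cK$ and \eqref{eq:G} using the reversed order of sites. With $Q=\operatorname{diag}(Q_I)$ we get
\begin{equation}\label{eq:Greg}
G_n=\cN\,B(\bx)\,Q\,u(z^\rev)\,B(\by)^{-1},\qquad B(\by)v_J=\la w(z),W_J(z^\rev,\by)\ra_{0,s}.
\end{equation}
The entries of $B(\by)$ are $\nu_Iu_{I^\rev J}(z^\rev)$ at $\bx=0$. By Lemma \ref{lem:pair}(b), $B$ and $u$ lie in $\mathcal A_n$, and clearly so do $\cN$ and $Q$.

By Proposition \ref{prop:J}, $B(\by)v_J=C_J\,\Rc\,\sJ^0(z^\rev;\by)v_J$. At $\by=0$ this $\Rc$ cancels the one in \eqref{eq:J0}, so $B(0)$ is a constant invertible matrix. Hence $G_n\in\mathcal A_n$.

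\subsection{Cyclicity}

By Proposition \ref{prop:J}, $H=G_n\sJ$ is given by
\[
Hv_J=\cR(p)^n\prod_{k<l}\cR(z_l/z_k)\cR(pz_k/z_l)\cdot\frac{\la\cE,W_J\ra_{p,s}}{C_J}.
\]
The scalar prefactor and $C_J/\nu_J$ are unchanged by the substitution in (C). By Lemma \ref{lem:exch}(b) and \eqref{eq:flat},
\[
\cK(t',t;z^\sigma)=\cK(t',t;z)\prod_{t'}(-z_n/t')\prod_t(-z_n/pt).
\]
So \eqref{eq:cyc2}, with nome $p$, gives $\cE(z^\sigma)=\sigma x^{i_n}\cE(z)\prod_t(-z_n/pt)$. Now \eqref{eq:cyc1} gives (C) as an identity of meromorphic functions.

To pass to coefficients, put $\xi_n=pz_1/z_n$. Consider the connected Reinhardt domain on which $x,\bar x,y,\bar y,\xi_1,\dots,\xi_n$ are all nonzero and small. By \eqref{eq:cycles} and \eqref{eq:mono}, $H$ is holomorphic there. The substitution $z\mapsto z^\sigma$ permutes the $\xi_k$ cyclically, so both sides of (C) have the same Laurent expansion on such a domain. The domain contains all points with $\xi_1,\dots,\xi_{n-1}$ fixed and small and $\bx,\by$ close enough to $0$. So the Laurent expansion of $H$ is the formal series $G_n\sJ$. This proves (C).

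\subsection{Reduction}

Let $\tau=1-a_2/b_1$ tend to $0$, with the other parameters generic. In the limit put $c=a_2=b_1$, so that $a_1=q^2c$ and $b_2=\eta c$. Primes denote objects attached to the sites $3,\dots,n$, and products over $l$ run over these sites.

Let $J=(1,0,J')$. Suppose that $f$ is holomorphic at $\tau=0$, and that there
\[
f(c,t)=f'(t)\prod_t\theta_p(a_1/t)\theta_p(b_2/t).
\]
By \eqref{eq:mono}, the only pinch in \eqref{eq:desym} comes from $\Gamma(a_2/t_1)\Gamma(t_1/b_1)$, where $T_1=\{t_1\}$. We apply rule (iii) of Lemma \ref{lem:cont}, using $(1-u)\Gamma(u)\to1/((p;p)(s;s))$ as $u\to1$. At $t_1=c$, the factors of \eqref{eq:desym} that link another variable $t$ to $t_1$ or to the sites $1,2$ multiply to $\eta/(\theta_p(a_1/t)\theta_p(b_2/t))$, by \eqref{eq:gamma}. Therefore
\begin{equation}\label{eq:pinch}
\lim\tau\la f,W_J\ra_{p,s}=\eta^{m-1}\theta_s(\eta y)\,\pi_{p,s}\,\la f',W_{J'}\ra_{p,s},\qquad
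\pi_{p,s}=\frac{\Gamma(\eta)\Gamma(q^2)\Gamma(q^2p)}{(p;p)(s;s)}\prod_l\Gamma\Big(\frac{a_l}c\Big)\Gamma\Big(\frac{pc}{b_l}\Big).
\end{equation}
Put
\[
E_p=(p;p)\,\theta_p(\eta)\,(\eta p;p)\prod_l\Big(\frac{b_l}c;p\Big)\Big(\frac{pc}{a_l};p\Big),\qquad
\varpi_s=\pi_{0,s}E_0=\frac1{(s;s)(q^2;s)}\prod_l\frac{(b_l/c;s)}{(a_l/c;s)}.
\]

We first apply \eqref{eq:pinch} to $w$. In \eqref{eq:w}, the variable $t_1=c$ can only be assigned to site $1$ or site $2$. For $i_1=i_2=1$ the two contributions cancel. For $(i_1,i_2)=(1,0)$ and $(0,1)$ they are in the ratio $(1-\eta):q^{-1}(1-q^2)=1:-q$. Thus
\[
w(c,t)=\eta^{m-1}E_0\prod_t(1-a_1/t)(1-b_2/t)\ \phi\otimes w'(t),
\]
and so
\begin{equation}\label{eq:resw}
\lim\tau\la w,W_J\ra_{0,s}=\eta^{2m-2}\theta_s(\eta y)\,\varpi_s\ \phi\otimes\la w',W_{J'}\ra_{0,s}.
\end{equation}

Next we apply it to $\cE$. Writing $\cK$ with the sites $1$ and $2$ exchanged shows, by \eqref{eq:mono}, that $\cE$ is regular at $\tau=0$. To evaluate $\cE$ at $t_1=b_1$, we use the original order.

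The value $W_I^\vee(b_1,t)$ vanishes unless $i_1=1$. When $i_1=1$ it contains the factor $\theta_p(a_2/b_1)\sim\tau(p;p)^2$. If also $i_2=1$, then $W_I$ is symmetric in $z_1,z_2$, so $\la w,W_I\ra_{0,p}$ is regular and this term tends to $0$. For $I=(1,0,I')$ we have
\begin{align*}
\lim\tau^{-1}W^\vee_I(b_1,t)&=\eta^{m-1}(p;p)^2\,\theta_p(x)\prod_l\theta_p(a_l/c)\prod_t\theta_p(a_1/t)\theta_p(b_2/t)\ W^\vee_{I'}(t),\\
Q_I&=\eta^{2-2m}\frac{\theta_p(\eta)\theta_p(q^2)}{\theta_p(x)\theta_p(\eta x)}\,Q_{I'}.
\end{align*}
Multiply these by \eqref{eq:resw}, taken with $(p,x)$ in place of $(s,y)$, and sum over $I'$. This gives
\[
\cE(c,t)=\eta^{m-1}E_p\prod_t\theta_p(a_1/t)\theta_p(b_2/t)\ \phi\otimes\cE'(t).
\]
By \eqref{eq:pinch},
\begin{equation}\label{eq:resE}
\lim\tau\la\cE,W_J\ra_{p,s}=\eta^{2m-2}\theta_s(\eta y)\,\pi_{p,s}E_p\ \phi\otimes\la\cE',W_{J'}\ra_{p,s}.
\end{equation}

It remains to compare the constants. By \eqref{eq:rho}, $\cR(\zeta)\cR(\eta\zeta)=(\zeta;p,s)/(\eta\zeta;p,s)$. Hence at $\tau=0$,
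\[
\frac{\cN}{\cN'}=\frac{(q^2p;p,s)}{(\eta p;p,s)}\prod_l\frac{(pa_l/c;p,s)(pc/b_l;p,s)}{(pb_l/c;p,s)(pc/a_l;p,s)}.
\]
Expanding the gamma functions in $\pi_{p,s}$, and using $(u;p,s)=(u;p)(su;p,s)=(u;s)(pu;p,s)$, shows that $\varpi_s/(\pi_{p,s}E_p)$ equals the same product. So \eqref{eq:G}, \eqref{eq:resw} and \eqref{eq:resE} give
\[
G_n\big(\phi\otimes\la w',W_{J'}\ra_{0,s}\big)=\phi\otimes\cN'\la\cE',W_{J'}\ra_{p,s}=\phi\otimes G_{n-2}\la w',W_{J'}\ra_{0,s}.
\]
The vectors $\la w',W_{J'}\ra_{0,s}$ form a basis, so (R) holds.

\subsection{Completing the proof}\label{sec:finish}

\begin{proof}[Proof of Proposition \ref{prop:main}]
When all $\Lambda_k=1$, Proposition \ref{prop:unique} now gives $G_n=\delta_q\wPsi$, which is \eqref{eq:key}.

For general $\Lambda_k$ and generic $z$, specialize this identity to the sequence $z'$ of Lemma \ref{lem:fus}, with any $J'\mapsto J$. All terms are regular there. By parts (b), (c) and (d) of that lemma,
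\[
\la w(z'),W_{J'}\ra_{0,s}=\sfn^s_J\,\iota\la w,W_J\ra_{0,s},\qquad \cE(z')=\iota(\cE)\prod_{t,c}\theta_p(c/t),
\]
and hence $\la\cE(z'),W_{J'}\ra_{p,s}=\sfn^s_J\,\iota\la\cE,W_J\ra_{p,s}$. The operator $\wPsi$ commutes with $\iota$. Each $\varrho_{kl}$ is the product of the corresponding functions over two blocks, so $\cN(z')=\cN$. Cancelling $\sfn^s_J\iota$ gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:J} to both sides of \eqref{eq:key}. This gives
\[
\delta_q\wPsi\,\sJ^0(\by)v_J\,C_J(\by)=\cN\sum_I\sJ^0(\bx)v_I\,C_I(\bx)\,Q_I\,u_{IJ}.
\]
So $F_{IJ}=(\cN\varphi_s/\varphi_p)\,C_I(\bx)Q_I\,u_{IJ}/C_J(\by)$. From the definitions,
\begin{align*}
C_I(\bx)Q_I&=q^{-m(m-1)+\chi_I}\prod_k[\Lambda_k]_{i_k}\,\sfd^{\Lambda_k}_{i_k}(x_{I,k}),\\
\cN\varphi_s/\varphi_p&=\prod_k\cR_{kk}(p)\prod_{k<l}\cR_{kl}(sz_l/z_k)\,\cR_{kl}(pz_k/z_l).
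\end{align*}
This is the stated formula. The analytic assertions follow from Lemma \ref{lem:pair}(b).
\end{proof}

\section{Convergence of the trace function}\label{sec:conv}

In this section we deduce Theorems \ref{thm:one} and \ref{thm:conv}. Our formulas for $\wPsi$ were proved as series in $\bx$ and $\by$. Each $\bx$-coefficient is rational in $\by$ on the trace side and meromorphic on $|s|<1$ on the integral side. So the formulas remain true as series in $\bx$ for generic numerical $\by$ with $|s|<1$. For such $\by$, the trace converges on every polydisc centered at $\bx=0$ that contains no pole of the integral side.

\subsection{The one-point function}

\begin{proof}[Proof of Theorem \ref{thm:one}]
For $n=1$ we have $\sJ=1$ and $\varrho_{11}(\zeta)=\prod_{j=1}^m(1-q^{4j-2}\zeta)/(1-q^{2-4j}\zeta)$. So the formula is Theorem \ref{thm:main}. By \eqref{eq:cycles}, its poles in $\bx$ lie on the hypersurfaces
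\[
xp^e=q^{2j},\quad \bar xp^e=q^{2j}\quad(e\ge0,\ 0\le j\le m),\qquad p^es^{e'}=q^{j}\quad(e\ge1,\ e'\ge0,\ |j|\le4m).
\]
None of these meets \eqref{eq:domain}, so the series converges there.

At $\by=0$ the integral is evaluated by \eqref{eq:selberg}, and
\[
\wPsi(\bx,0)=\frac1{\delta_q}\prod_{j=1}^m\frac{(q^{2j}x;p)(q^{2j}\bar x;p)}{(q^{-2j}x;p)(q^{-2j}\bar x;p)}\,
\frac{(q^{4j-2}p;p)(q^{2j}p;p)(q^{-2m-2j}p;p)}{(q^{2-4j}p;p)(q^{-2j}p;p)(q^{2m+2j}p;p)}.
\]
This function has poles along $x=1$, $x=q^{2m}$, $\bar x=1$ and $\bar x=q^{2m}$. If $|q|>1$ it also has a pole along $p=q^{-4m}$. These hypersurfaces do not depend on $\by$, so they are poles for generic $\by$ as well.

Any open polydisc centered at $0$ and not contained in \eqref{eq:domain} meets one of them within $|p|<1$. For $|q|<1$ this uses that the last inequality in \eqref{eq:domain} follows from the first two. So the domain cannot be enlarged.
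\end{proof}

\subsection{General modules and the region $|s|>1$}

The operators $e_i,f_i,h_i$ on any weight module also satisfy the relations for the parameter $q^{-1}$. For the Verma module this change replaces $\by$ by $\by^{-1}$. Let $\wPsi_{q^{-1}}$ be the trace formed with the coproduct for $q^{-1}$.

\begin{lemma}\label{lem:bar}
As series in $\bx$ with coefficients rational in $\by$,
\[
\wPsi_q(\bx,\by)=\delta_q\,\wPsi_q(\bx,0)\,\wPsi_{q^{-1}}(\bx,\by^{-1}).
\]
\end{lemma}

\begin{proof}
Let $\bar\Phi^v$ be the intertwiner for $q^{-1}$. The defining property of $\Theta$ gives $\Phi^v=\Theta\bar\Phi^v$. For $a\in U^-$, put $\mathsf T(a)=\sum_\beta\bx^\beta\Tr|_{M_\mu[\beta]}(a\bar\Phi^v)$. Moving $f_i$ around the trace gives
\[
\mathsf T(f_ia)=\bx^{\alpha_i}\big(q^{h_i}\mathsf T(af_i)+f_i\mathsf T(a)\big).
\]
Rotate a word through all its letters and use induction on its length. We find $\mathsf T(a)=\Xi(a)\mathsf T(1)$. The operator $\Xi(a)$ does not depend on $\by$ or $v$, and it is divisible by $\bx^\beta$ when $a\in U^-_\beta$.

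Summing over the terms of $\Theta$ gives $\wPsi_q=\mathcal Q(\bx)\wPsi_{q^{-1}}$, with $\mathcal Q$ independent of $\by$. At $\by=0$ we have $\sJ_\beta=\Theta_\beta$, so $\bar\Phi^v(1)=1\otimes v$ and $\wPsi_{q^{-1}}=1/\delta_q$. This determines $\mathcal Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $|s|<1$ or $\by=0$. Embed $V$ by $\iota$ in a product of $2m$ two-dimensional modules with parameters $z'$. There $\delta_q\wPsi$ is given by \eqref{eq:Greg}. This identity has Laurent polynomial coefficients, so it holds for every $z'$. By Lemma \ref{lem:pair}(b), its right side is meromorphic on $|p|<1$.

The poles of $Q$ and $1/\delta_q$ require $\max(|x|,|\bar x|)\ge\sfr^{-2m}$. The poles of $\cN$, $B(\bx)$ and $u$ that depend on $p$ require $|p|\ge\sfr^{-2m}\min|z'_k/z'_l|$. Since $\min|z'_k/z'_l|\ge\sfr^{-4m}\min|z_k/z_l|$, the stated region contains no pole.

Let $|s|>1$. Conjugating the coproduct by $q^{-h_1\otimes h_1/2}$ gives the opposite of the coproduct for $q^{-1}$. So, as a module for $q^{-1}$, $V$ is isomorphic to the tensor product in reversed order. The first case therefore applies to both traces on the right side of Lemma \ref{lem:bar}.
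\end{proof}

\begin{remark}
Lemma \ref{lem:bar} and \eqref{eq:Greg} give an integral formula for $|s|>1$, with $(q^{-1},s^{-1})$ in place of $(q,s)$. In \cite{Sun} this region is reached by quasi-analytic continuation.
\end{remark}

\appendix

\section{Analytic continuation of the integrals}\label{sec:app}

Related results on meromorphy appear in \cite{TV,MV,Rai}. We give a direct proof, because we need the list of possible poles for all $q$.

Put $t_0=1$. Consider a countable directed multigraph on the vertices $0,\dots,m$, with summable edge weights $c_e$. For $g$ holomorphic on $(\CC^\times)^m$ and all $|c_e|<1$, define
\[
\cI=\oint_{|t_i|=1}g(t)\prod_{e:\,i\to j}\big(1-c_et_j/t_i\big)^{-1}.
\]
For a simple directed cycle $\gamma$, let $c^\gamma$ be the product of its weights. In \eqref{eq:desym}, each factor $\Gamma(ct_j/t_i)$ in the numerator contributes edges of weights $cp^es^{e'}$, and everything else is absorbed in $g$. The cycle weights, together with the poles of the prefactor $\Gamma(\eta)$, give the list \eqref{eq:cycles}.

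\begin{lemma}\label{lem:cont}
The function $\cI\prod_\gamma(1-c^\gamma)$ extends to an entire function of the weights. It is holomorphic in any parameters on which $g$ depends holomorphically. It is a polynomial if the graph is finite and $g$ is a Laurent polynomial.

The continued integral obeys the following rules, provided that no cycle has weight $1$ apart from the one named in (iii).
\begin{itemize}
\item[(i)] Factors $1-c_et_j/t_i$ that divide $g$ may be cancelled, and the corresponding edges deleted.
\item[(ii)] Each variable may be rescaled by a nonzero constant.
\item[(iii)] Suppose that the integrand contains $(1-c_1/t_1)^{-1}(1-c_2t_1)^{-1}$. On $c_1c_2=1$, the function $(1-c_1c_2)\cI$ equals the integral over $t_2,\dots,t_m$ of the other factors, evaluated at $t_1=c_1$.
\end{itemize}
\end{lemma}

\begin{proof}
First let the graph be finite, with $N$ edges and $L$ simple cycles, and let $g=t^\nu$ be a monomial. Then $\cI=\sum_fc^f$, summed over the nonnegative integer flows $f$ whose divergence is prescribed by $\nu$. The coefficient of $c^f$ in $\cI\prod_\gamma(1-c^\gamma)$ is $\sum_S(-1)^{|S|}$, summed over the sets $S$ of simple cycles with $\sum_{\gamma\in S}\gamma\le f$.

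If $f\ge L$ on every edge of some cycle, then adding or removing that cycle cancels this sum in pairs. Otherwise, decompose $f$ into at most $|\nu|=\sum|\nu_i|$ simple paths and some simple cycles. Each of these cycles passes through an edge where $f<L$, so there are at most $LN$ of them.

Thus $\cI\prod_\gamma(1-c^\gamma)$ is a polynomial of degree at most $m|\nu|+(m+1)LN$, with coefficients bounded by $2^L$. For $|c_e|\le R$ with $R\ge1$, it is bounded by $R^{m|\nu|}$ times a polynomial in $|\nu|$.

In general, fix $R$ and absorb into $g$ all but finitely many edges, chosen so that the absorbed weights are very small. The new $g$ is holomorphic on a polyannulus so large that its Laurent coefficients are $O((2R^m)^{-|\nu|})$. We may then sum the bound above over $\nu$. The product over all cycles converges because the weights are summable. This proves the first assertions.

Rule (i) is clear when all $|c_e|<1$. So is rule (ii) for constants close to $1$. For (iii), the function $(1-c_1c_2)/((1-c_1/t_1)(1-c_2t_1))$ is a Poisson kernel when $c_2=\bar c_1$. Letting $|c_1|\to1$ proves the rule when $|c_1|=1$ and the other weights are small. All three rules extend by analytic continuation.
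\end{proof}

\end{document}
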